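\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\lda}{\lambda}
\newcommand{\Lda}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\inv}{\operatorname{inv}}

\title[On the degrees of graded decomposition numbers]{On the degrees of graded decomposition numbers of symmetric groups and Hecke algebras}
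\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evseev proved that a graded decomposition number in quantum characteristic $2$ involves only even or only odd powers of $q$, and deduced that negative powers occur for symmetric groups in characteristic $2$. We show that, for Hecke algebras of type $A$ in every quantum characteristic and every positive characteristic, integers $l$ and $h$ are the lowest and highest degrees of some graded decomposition number if and only if $l\equiv h \pmod 2$ and $|l|\le h$. In particular, symmetric groups have graded decomposition numbers with terms of arbitrarily negative degree in every prime characteristic. The proof computes a family of graded adjustment numbers in terms of tilting characters of $SL_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The group algebra of the symmetric group $\fS_d$ over a field of characteristic $p>0$ is $\mZ$-graded, and so is a Hecke algebra of type $A$ of any quantum characteristic $e\ge2$~\cite{BK1}; symmetric groups are the case $e=p$. Specht modules and simple modules have graded lifts~\cite{BK2,BKW}, so each decomposition number is refined to a Laurent polynomial $d_{\lda\mu}\in\mN[q,q^{-1}]$. The passage from characteristic $0$ to characteristic $p$ is recorded by further Laurent polynomials $a_{\lda\mu}$, the graded adjustment numbers. Negative powers of $q$ can enter $d_{\lda\mu}$ only through non-constant adjustment numbers. This paper is concerned with the question of which polynomials arise.

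Evseev~\cite{Ev1} proved that for $e=2$ each of these polynomials has all its terms in degrees of one parity. He used this to find the first non-constant adjustment numbers, equal to $q+q^{-1}$, for $e=p=2$. Mathas~\cite[Example 3.7.13]{Ma} gave an example with $e=3$ and $p=2$. Such examples can be multiplied together by graded row removal~\cite{BS}, but this does not change $e$ or $p$. For the closely related antispherical $p$-canonical basis of $SL_3$, Lusztig and Williamson~\cite{LW} found non-constant coefficients by computer for $p=3,5,7$ and conjectured a pattern for all odd $p$. McNamara~\cite{Mc} constructed non-perverse parity sheaves for all primes; they live on flag varieties of rank greater than $p$ and do not directly give examples with $e=p$. We know of no earlier proof that non-constant adjustment numbers of symmetric groups exist for all $p$.

The parity condition holds for all $e$, by an observation of Kashiwara and Park~\cite{KP}, and positivity gives a second necessary condition (Theorem~\ref{thm:nec}). Our main results go in the converse direction and hold for every $e$ and every prime $p$. We give a closed formula for a family of graded adjustment numbers (Theorem~\ref{thm:main}). It shows that every quantum integer $[n]$ is a graded adjustment number, and that $q^s[n]$ is a graded decomposition number for every $s\ge0$ (Corollary~\ref{cor:qint}). This determines exactly which pairs of integers are the lowest and highest degrees of a graded decomposition number (Corollary~\ref{cor:range}). The formula also shows that $q^j+q^{-j}$ is a graded adjustment number for $1\le j\le p$ (Corollary~\ref{cor:gap}). So unimodality fails in every characteristic, and as $p$ varies the graded adjustment numbers of symmetric groups generate, under addition, all polynomials allowed by symmetry, positivity and parity. We do not prove that each such polynomial is a single adjustment number; see Remark~\ref{rem:open}.

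The adjustment numbers in question measure how much the rank of a power of a nilpotent operator drops modulo $p$. McNamara uses a rank drop of the same kind, for an intersection form. Here the operator is a KLR generator acting on a Specht module of weight $0$. We identify it with a root vector of $SL_2$ by means of Evseev's theorem on RoCK blocks and wreath products~\cite{Ev2}.

Section~\ref{sec:prelim} collects the known facts that we use, and Section~\ref{sec:nec} derives the necessary conditions. The new results are stated and proved in Section~\ref{sec:results}.

\section{Graded cyclotomic Hecke algebras}\label{sec:prelim}

We write $\mN=\{0,1,2,\dots\}$. Put $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ for $n\ge1$ and $[n]=0$ for $n\le0$. A Laurent polynomial is \emph{symmetric} if it is fixed by $q\mapsto q^{-1}$. Modules are graded and finite-dimensional, $V\lan n\ran$ is $V$ with all degrees raised by $n$, and $\qdim V$ is the graded dimension. The spaces $\Hom$ and $\End$ contain the homomorphisms of all degrees.

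Fix $e\ge2$ and put $I=\mZ/e\mZ$. Let $\mF$ be an algebraically closed field of characteristic $p\ge0$, where $p=e$ or $p\nmid e$; these are the cases in which quantum characteristic $e$ occurs. Let $H^\Lda_d$ be the cyclotomic KLR algebra over $\mF$ of type $A^{(1)}_{e-1}$, with Cartan matrix $(c_{ij})$ and dominant weight $\Lda$. Its generators $e(\bi)$ ($\bi\in I^d$), $y_r$ and $\psi_r$ satisfy $\deg e(\bi)=0$, $\deg y_r=2$ and $\deg\psi_re(\bi)=-c_{i_ri_{r+1}}$. We will need the relations
\begin{equation}\label{eq:nil}
\psi_ry_{r+1}e(\bi)=(y_r\psi_r+1)e(\bi),\qquad \psi_r^2e(\bi)=0\qquad\text{if } i_r=i_{r+1}.
\end{equation}
By~\cite{BK1}, $H^\Lda_d$ is a cyclotomic Hecke algebra of quantum characteristic $e$. In particular, $H_d:=H_d^{\Lda_0}$ is a Hecke algebra of $\fS_d$, and it is $\mF\fS_d$ when $e=p$.

Our conventions for Specht modules are those of~\cite{BKW,Ev1}. For an $i$-node $N$, let $d_N(\lda)$ be the number of addable $i$-nodes of $\lda$ below $N$ minus the number of removable $i$-nodes below $N$. Define $d^N(\lda)$ in the same way using nodes above $N$. The Specht module $S(\lda)$ has a homogeneous basis $\{z_{\mathtt t}\}$ indexed by the standard $\lda$-tableaux. The vector $z_{\mathtt t}$ is fixed by $e(\bi)$, where $\bi$ is the residue sequence of $\mathtt t$. Its degree $\deg\mathtt t$ is the sum of the numbers $d_N$ obtained as the nodes are added in the order given by $\mathtt t$. The module $S(\lda)$ is generated by the vector belonging to the row-reading tableau $\mathtt t^\lda$.

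For restricted $\mu$, the head $D(\mu)$ of $S(\mu)$ is simple and self-dual, and these are all the simple modules up to shift. Let $P(\mu)$ be the projective cover of $D(\mu)$. We write $[V:D(\mu)]_q=\qdim\Hom(P(\mu),V)$ for the graded multiplicity, and $d_{\lda\mu}=[S(\lda):D(\mu)]_q$. A superscript $(0)$ marks the corresponding objects in characteristic $0$. We use four standard facts.

\smallskip\noindent\textbf{(F1)} (\cite[Section 5]{BK2}.) The Grothendieck groups in characteristics $0$ and $p$ are identified by matching the classes $[S(\lda)]$. The \emph{graded adjustment numbers} are defined by $[D^{(0)}(\lda)]=\sum_\mu a_{\lda\mu}[D(\mu)]$. They are symmetric and lie in $\mN[q,q^{-1}]$, and $a_{\lda\lda}=1$. Moreover,
\begin{equation}\label{eq:adj}
d_{\lda\mu}=\sum_\nu d^{(0)}_{\lda\nu}a_{\nu\mu},\qquad d^{(0)}_{\lda\nu}\in\delta_{\lda\nu}+q\mN[q].
\end{equation}

\smallskip\noindent\textbf{(F2)} (\cite{HM1}.) The algebra $H^\Lda_d$ is graded cellular, with the Specht modules as cell modules, and is a symmetric algebra. Thus $P(\mu)$ is injective, and its socle is a shift of $D(\mu)$. It has a filtration by shifted Specht modules in which $S(\lda)$ has graded multiplicity $d_{\lda\mu}$.

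\smallskip\noindent\textbf{(F3)} (\cite{BK2,BKW,HM2}.) The $i$-restriction and $i$-induction functors $E_i$ and $F_i$ between the algebras $H_d$ are exact and preserve projectivity. With the usual normalisation, they act on the Grothendieck group by
\[
E_i[S(\lda)]=\sum_Nq^{d_N(\lda)}[S(\lda\setminus N)],\qquad F_i[S(\lda)]=\sum_Nq^{-d^N(\lda)}[S(\lda\cup N)],
\]
summed over removable and addable $i$-nodes respectively. There are divided power functors $F_i^{(k)}$, which act as $F_i^k/([1][2]\cdots[k])$.

\smallskip\noindent\textbf{(F4)} (\cite[Section 4]{BK2}, \cite[Proposition 5.20]{CR}, \cite[Theorem 5.5.1]{Kl}.) Let $\varepsilon_i(\nu)$ and $\varphi_i(\nu)$ be the largest $k$ such that $E_i^kD(\nu)\neq0$ and $F_i^kD(\nu)\ne0$ respectively. These numbers and the crystal operators $\tilde e_i,\tilde f_i$ are given by the signature rule, independently of $p$, and $\varepsilon_i-\varphi_i$ is constant on each block. For $k\le\varphi_i(\nu)$, the head and the socle of $F_i^{(k)}D(\nu)$ are both shifts of $D(\tilde f_i^k\nu)$. For $k=\varphi_i(\nu)$, this module is $D(\tilde f_i^k\nu)$ itself. If $n=\varepsilon_i(\nu)>0$, then $E_iD(\nu)$ has head $D(\tilde e_i\nu)\lan1-n\ran$, and $\End(E_iD(\nu))=\mF[y]/(y^n)$, where $y$ is the action of the last generator $y_d$.

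\section{Parity and positivity results}\label{sec:nec}

In this section $\Lda$ is arbitrary. For $\bi\in I^d$, let $\pi(\bi)$ be the number of pairs $r<s$ with $i_s=i_r+1$. Put $\epsilon(\lda)=\deg\mathtt t^\lda+\pi(\bi^\lda)$, where $\bi^\lda$ is the residue sequence of $\mathtt t^\lda$. Part (i) of the next theorem is~\cite[Corollary 4]{Ev1} when $e=2$. In general it follows from~\cite[Lemma 1.7]{KP}, whose short argument we include. In characteristic $0$ see also~\cite{Tan}.

\begin{thm}\label{thm:nec}
Let $\mu$ be restricted.
\begin{enumerate}[\upshape(i)]
\item The polynomials $d_{\lda\mu}$ and, for restricted $\lda$, $a_{\lda\mu}$ lie in $q^{\epsilon(\lda)+\epsilon(\mu)}\mN[q^2,q^{-2}]$.
\item If $d_{\lda\mu}=\sum_nb_nq^n$, then $\sum_{n\le-m}b_n\le\sum_{n\ge m}b_n$ for all $m>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The degree of $\psi_re(\bi)$ is odd exactly when $e>2$ and $i_{r+1}=i_r\pm1$. This is also exactly when swapping $i_r$ and $i_{r+1}$ changes the parity of $\pi(\bi)$. So every module $V$ is the direct sum of two submodules $V^0$ and $V^1$, where $V^c$ is the sum of the spaces $e(\bi)V_n$ with $n+\pi(\bi)\equiv c\pmod2$. Since $S(\lda)$ is generated by $z_{\mathtt t^\lda}$, it equals its part of parity $\epsilon(\lda)$. The same holds for $D(\mu)$ with parity $\epsilon(\mu)$. Hence $D(\mu)\lan n\ran$ can occur in $S(\lda)$ only if $n\equiv\epsilon(\lda)+\epsilon(\mu)$. By~\eqref{eq:adj}, each coefficient of $a_{\lda\mu}$ is at most the corresponding coefficient of $d_{\lda\mu}$.

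(ii) By (F1), $d_{\lda\mu}$ is a sum of polynomials $q^s$ and $q^s(q^j+q^{-j})$ with $s\ge0$, and each of these satisfies the inequalities.
\end{proof}

\section{Realisation results}\label{sec:results}

From now on $\Lda=\Lda_0$. We allow $p=0$ until Theorem~\ref{thm:main}.

Fix $w\ge1$. Take an abacus with runners $0,\dots,e-1$ and rows $0,1,2,\dots$. Let $\rho$ be the $e$-core with $w+c(w-1)$ beads on runner $c$ for each $c$. Let $\theta$ be the $e$-core with one bead fewer than $\rho$ on runner $0$, one bead more on runner $1$, and the same number on all other runners. Moving a bead from runner $0$ to the adjacent position on runner $1$ adds a node whose residue does not depend on the row. Call this residue $i$. We drop the subscript $i$ from the symbols of (F3) and (F4).

The partition $\theta$ has no addable $i$-nodes and has $w+1$ removable ones, which we call $N_0,\dots,N_w$ from the top of the Young diagram downwards. For $J\subseteq\{0,\dots,w\}$ put
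\[
\theta_J=\theta\setminus\{N_t: t\in J\},\qquad \inv J=\#\{(s,t): 0\le s<t,\ s\notin J,\ t\in J\}.
\]
Write $\theta_t$ for $\theta_{\{t\}}$. For $0\le k\le w$ put $\lda_k=\theta_{\{0,\dots,k\}}=\tilde e^{k+1}\theta$. The module $L=S(\theta)=D(\theta)$ is projective and is the only simple module in its block, up to shift. By (F3),
\begin{equation}\label{eq:fock}
E[L]=\sum_{t=0}^wq^{t-w}[S(\theta_t)],\qquad F^{(|J|)}[S(\theta_J)]=q^{\inv J}[L].
\end{equation}
By (F4), the projective module $P=EL\lan w\ran$ is $P(\lda_0)$, and $\End(P)=\mF[y]/(y^{w+1})$.

Let $\nu$ be a restricted partition in the block of $\lda_k$. If $\varphi(\nu)\ge k+1$, then $\tilde f^{k+1}\nu=\theta$, so $\nu=\lda_k$. Hence $F^{(k+1)}$ sends $D(\lda_k)$ to $L$ and kills the other simple modules of this block. With~\eqref{eq:fock} this gives, in every characteristic,
\begin{equation}\label{eq:col}
d_{\theta_J\lda_k}=q^{\inv J}\qquad\text{if }|J|=k+1.
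\end{equation}

\begin{lem}\label{lem:image}
If $0\le k\le w$ and $m=w-k$, then $F^{(k)}[D(\lda_k)]=q^{-w-m}[y^mP]$.
\end{lem}

\begin{proof}
Put $V=F^{(k)}D(\lda_k)$. Its head and socle are shifts of $D(\lda_0)$. So, up to shifts, $V$ is both a quotient and a submodule of the projective injective module $P$. It is therefore a shift of the image of a non-zero homogeneous endomorphism of $P$, that is, of $y^nP$ for some $n\le w$. Now
\[
[y^nP:D(\lda_0)]_q=\qdim y^n\End(P)=q^{w+n}[w+1-n].
\]
On the other hand $F[V]=[k+1][L]$, so $[V:D(\lda_0)]_q=[k+1]$. Comparing the two gives $n=m$ and determines the shift.
\end{proof}

Let $B$ be the block containing $\lda_0$. The partition $\theta_t$ has core $\rho$, and its $e$-quotient is $(w-t)$ on runner $0$, $(1^t)$ on runner $1$, and empty elsewhere. So $B$ is a RoCK block of weight $w$. Let $H_\delta$ be the block of $H_e$ with empty core, and let $W=H_\delta\wr\fS_w$, graded with $\fS_w$ in degree $0$. The algebra $W$ is nonnegatively graded. Let $f\in B$ be the sum of those $e(\bi)$ for which, for each $0\le r\le w$, the first $|\rho|+re$ entries of $\bi$ have the residue content of the block with core $\rho$ and weight $r$. Evseev~\cite[Theorem 3.4]{Ev2} proved that there is an isomorphism of graded algebras
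\begin{equation}\label{eq:rock}
fBf\cong H_\rho\otimes W,
\end{equation}
where $H_\rho$ is the block of $\rho$, a matrix algebra with simple module $S(\rho)$.

Thus there is an exact functor $\sfR$ from $B$-modules to $W$-modules with $fV\cong S(\rho)\otimes\sfR V$. It has the usual properties of an idempotent truncation. Each $\sfR D(\nu)$ is simple or zero. If it is non-zero, then $\sfR P(\nu)$ is its projective cover, and $\Hom_B(P(\nu),V)\cong\Hom_W(\sfR P(\nu),\sfR V)$ naturally in $V$. A simple $W$-module lies in a single degree, and $\qdim\sfR D(\nu)$ is symmetric by self-duality. Hence
\begin{equation}\label{eq:zero}
\sfR D(\nu)\ \text{is concentrated in degree }0.
\end{equation}

\begin{lem}\label{lem:count}
We have $\qdim\sfR S(\lda_0)=1$ and $\dim\sfR P=e^w$.
\end{lem}

\begin{proof}
A basis of $fS(\theta_t)$ is indexed by the standard tableaux that pass through partitions with core $\rho$ and weights $0,1,\dots,w$. By the combinatorial lemma~\cite[Lemma 4]{CK}, which holds for any $e$, each step of such a chain moves one bead down one row on some runner $c$, and the nodes added form a translate of the hook $(c+1,1^{e-c-1})$. This hook has one standard filling if $c=0$ and $e-1$ if $c=1$. So $\dim\sfR S(\theta_t)=\binom wt(e-1)^t$, and~\eqref{eq:fock} gives $\dim\sfR P=e^w$.

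For $\lda_0=\theta_0$, every step moves the last bead on runner $0$ and adds a vertical strip. Suppose that there are $g$ gaps above this bead before the step. All other runners are full down to its row. So the first node of the strip has $d_N=g$, the last has $d_N=-g$, and the others have $d_N=0$. Each step therefore contributes degree $0$.
\end{proof}

By Lemma~\ref{lem:count}, there is a unique restricted partition $\mu$ with
\begin{equation}\label{eq:mu}
\sfR D(\mu)\cong\sfR S(\lda_0),
\end{equation}
and $d_{\lda_0\mu}=1$. We may assume that $\fS_w$ acts trivially on this one-dimensional module, by twisting~\eqref{eq:rock} by the sign character if necessary. The $w$ factors $H_\delta$ are conjugate in $W$, so they all act through the same one-dimensional representation. This is the trivial or the sign representation of $H_e$, so its residue sequence $\bj$ is $(0,1,\dots,e-1)$ or $(0,-1,\dots,1-e)$. Put $u=e(\bj)$ and $Q=H_\delta u$. Exactly two standard tableaux have residue sequence $\bj$, and their degrees are $0$ and $1$. Counting elements of the cellular basis gives
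\[
\qdim uH_\delta u=1+q^2,\qquad \qdim Q=1+(e-2)q+q^2.
\]
So $U:=uH_\delta u$ is $\mF[x]/(x^2)$ with $\deg x=2$, and $Q$ is an indecomposable projective module whose socle is spanned by $x$. Let $x_r$ denote right multiplication by $x$ on the $r$-th factor of $Q^{\otimes w}$.

\begin{lem}\label{lem:wreath}
There is an isomorphism of graded $W$-modules $\sfR P\cong Q^{\otimes w}$, where $\fS_w$ permutes the factors. Under it, $y$ acts as a non-zero multiple of $x_1+\dots+x_w$.
\end{lem}

\begin{proof}
Choose $v\in u^{\otimes w}\sfR P$ of degree $0$ whose image under the surjection $\sfR P\to\sfR S(\lda_0)$ is non-zero. By (F2), $S(\lda_0)$ is a subquotient of $P(\mu)$, without shift. Since $P$ is projective, the surjection $P\to S(\lda_0)$ lifts to a map $\phi\colon P\to P(\mu)$ of degree $0$, and then $\sfR\phi(v)\ne0$. The module $\sfR P(\mu)$ is a summand of $Wu^{\otimes w}$. So $\sfR\phi(v)$ may be viewed as a non-zero element of degree $0$ in $u^{\otimes w}Wu^{\otimes w}=U\wr\fS_w$, that is, as a non-zero element of $\mF\fS_w$. No such element is killed by $x^{\otimes w}$. Hence $x^{\otimes w}v\neq0$.

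The socle of the $H_\delta^{\otimes w}$-module $Q^{\otimes w}$ is spanned by $x^{\otimes w}$. So the map $Q^{\otimes w}\to\sfR P$ with $u^{\otimes w}\mapsto v$ is injective, and it is bijective by Lemma~\ref{lem:count}. In particular $v$ spans the degree $0$ part of $\sfR P$. Therefore $\fS_w$ fixes $v$, and the map is an isomorphism of $W$-modules.

The $W$-endomorphisms of $Q^{\otimes w}$ are the $\fS_w$-invariants in $U^{\otimes w}$. Those of degree $2$ are the multiples of $x_1+\dots+x_w$. It remains to show that $y$ is non-zero on $fP$. Take a $\lda_0$-tableau counted in Lemma~\ref{lem:count}. Its last entry is in an $i$-node. Adding $N_0$ gives a $\theta$-tableau whose residue sequence $\bi$ ends in $(i,i)$, and $0\ne e(\bi)L\subseteq fP$. Put $d=|\theta|$. If $y_d$ vanished on $e(\bi)L$, then by~\eqref{eq:nil} the operator $\psi_{d-1}$ on this space would be injective and have square zero, which is impossible.
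\end{proof}

Let $T(w)$ be the indecomposable tilting module of highest weight $w$ for $SL_2(\mF)$, and let $\ch T(w)\in\mN[q,q^{-1}]$ be its character. Suppose that $p>0$. We recall the following from~\cite[Section 2]{Do}. For $0\le r\le p-1$ and $s\ge0$,
\begin{equation}\label{eq:donkin}
T(p-1+r+ps)\cong T(p-1+r)\otimes T(s)^{\mathrm{Fr}}.
\end{equation}
Here $\ch T(p-1)=[p]$, and $\ch T(p-1+r)=[p](q^r+q^{-r})$ if $r>0$. In particular $\ch T(p^a-1)=[p^a]$ for all $a\ge1$. The modules~\eqref{eq:donkin} are projective over the first Frobenius kernel, so they are free over $\mF[X]/(X^p)$, where $X$ is a root vector.

Let $\tau_m$ be the additive map on symmetric Laurent polynomials with integer coefficients defined by $\tau_m([n])=[n-m]$ for all $n\ge1$.

\begin{thm}\label{thm:main}
Let $p>0$ and $w\ge p$. Let $1\le m\le w$ and $k=w-m$, and let $\mu$ be defined by~\eqref{eq:mu}. Then $\mu_k=\tilde e^k\mu$ is defined and differs from $\lda_k$, and the following hold.
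\begin{enumerate}[\upshape(i)]
\item $\displaystyle a_{\lda_k\mu_k}=\tau_m\bigl(\ch T(w)\bigr)-[p-m]\,\frac{\ch T(w)}{[p]}$.
\item If $\ch T(w)=[w+1]$, then $d_{\theta_J\mu_k}=q^{\inv J}a_{\lda_k\mu_k}$ for every $J$ with $|J|=k+1$.
\end{enumerate}
\end{thm}

\begin{proof}
We first compute in characteristic $p$. We have $\sfR P(\mu)\cong Wu^{\otimes w}\eta$, where $\eta\in\mF\fS_w$ is a primitive idempotent that does not kill the trivial module. By Lemma~\ref{lem:wreath},
\[
\Hom(P(\mu),P)\cong\eta\,U^{\otimes w}.
\]
Identify $U\lan-1\ran$ with the natural $SL_2$-module, so that degrees are weights and $x$ acts as a root vector. Then $y$ acts on $U^{\otimes w}$ as a root vector. By Schur--Weyl duality, $\mF\fS_w$ maps onto $\End_{SL_2}(U^{\otimes w})$, so $\eta U^{\otimes w}$ is an indecomposable summand of $U^{\otimes w}$. It contains the highest weight space, so it is $T(w)$. Thus $q^{-w}[P:D(\mu)]_q=\ch T(w)$. Since $T(w)$ is free over $\mF[y]/(y^p)$, we also get
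\begin{equation}\label{eq:charp}
q^{-w-m}[y^mP:D(\mu)]_q=[p-m]\,\frac{\ch T(w)}{[p]}.
\end{equation}

The operator $y^p$ kills $\Hom(P(\mu),P)$ but not $\End(P)$, because $w\ge p$. So $\mu\ne\lda_0$, and hence $\varphi(\mu)=0$. As $\varepsilon(\lda_0)-\varphi(\lda_0)=w-1$, we have $\varepsilon(\mu)=w-1\ge k$. Therefore $\mu_k$ is defined and $\varphi(\mu_k)=k$, whereas $\varphi(\lda_k)=k+1$.

Next we compute in characteristic $0$. The graded dimension of $\sfR V$ depends only on the class of $V$, since on Specht modules it is given by tableaux. So for each restricted $\sigma$ in $B$,
\[
\qdim\sfR D^{(0)}(\sigma)=\sum_\nu a_{\sigma\nu}\qdim\sfR D(\nu).
\]
Suppose that $a_{\sigma\mu}\ne0$. By~\eqref{eq:zero} and positivity, $a_{\sigma\mu}$ is an integer and $\sfR D^{(0)}(\sigma)\ne0$. By Lemma~\ref{lem:wreath} in characteristic $0$, the graded $y$-module $\Hom(P^{(0)}(\sigma),P^{(0)})$ is then a direct summand of $Q^{\otimes w}$. As a graded $x$-module, $Q\lan-1\ran$ is the sum of the natural $\mathfrak{sl}_2$-module and $e-2$ trivial ones. So $Q^{\otimes w}\lan-w\ran$ is an $\mathfrak{sl}_2$-module on which $y$ acts as a root vector. It is therefore a sum of Jordan blocks of $y$ centred in degree $0$, and the same holds for its graded summands. This gives
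\[
q^{-w-m}[y^mP^{(0)}:D^{(0)}(\sigma)]_q=\tau_m\bigl(q^{-w}[P^{(0)}:D^{(0)}(\sigma)]_q\bigr).
\]
Multiply by the integer $a_{\sigma\mu}$ and sum over $\sigma$. Since $[P^{(0)}]=[P]$, we obtain
\begin{equation}\label{eq:char0}
q^{-w-m}[y^mP^{(0)}:D(\mu)]_q=\tau_m\bigl(\ch T(w)\bigr).
\end{equation}

Now let $z$ be any class in the Grothendieck group of the block of $\lda_k$. The functor $F^{(k)}$ kills the simple modules with $\varphi<k$, and sends $D(\nu)$ to $D(\tilde f^k\nu)$ if $\varphi(\nu)=k$. The only remaining simple module is $D(\lda_k)$. By Lemma~\ref{lem:image} and~\eqref{eq:charp},
\begin{equation}\label{eq:key}
[F^{(k)}z:D(\mu)]_q=[z:D(\mu_k)]_q+[z:D(\lda_k)]_q\,[p-m]\,\frac{\ch T(w)}{[p]}.
\end{equation}

(i) Take $z=[D^{(0)}(\lda_k)]$. The left-hand side of~\eqref{eq:key} is $\tau_m(\ch T(w))$, by Lemma~\ref{lem:image} in characteristic $0$ and~\eqref{eq:char0}. On the right, the two multiplicities are $a_{\lda_k\mu_k}$ and $1$.

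(ii) Part (i) with $m=w$ gives $a_{\lda_0\mu}=1$. We have
\[
q^w[w+1]=[P:D(\mu)]_q=\sum_\sigma a_{\sigma\mu}\,[P^{(0)}:D^{(0)}(\sigma)]_q,
\]
and the term $\sigma=\lda_0$ alone equals $q^w[w+1]$. By positivity and~\eqref{eq:fock}, $d^{(0)}_{\theta_t\sigma}=0$ for all $t$ whenever $\sigma\ne\lda_0$ and $a_{\sigma\mu}\neq0$. So~\eqref{eq:adj} and~\eqref{eq:col} give $d_{\theta_t\mu}=q^t=d_{\theta_t\lda_0}$ for all $t$.

Take $z=[S(\theta_J)]$. Then $F^{(k)}z$ is a linear combination of the classes $[S(\theta_t)]$, so it contains $D(\mu)$ and $D(\lda_0)$ with the same multiplicity. Applying $F$ and using~\eqref{eq:fock} shows that this multiplicity is $q^{\inv J}[k+1]$. Now~\eqref{eq:key} and~\eqref{eq:col} give
\[
d_{\theta_J\mu_k}=q^{\inv J}\Bigl([k+1]-[p-m]\,\frac{\ch T(w)}{[p]}\Bigr).
\]
Since $[k+1]=\tau_m([w+1])$, the result follows from (i).
\end{proof}

In the corollaries, $e$ and the prime $p$ are fixed and $d$ varies. The case $e=p$ is that of the symmetric groups.

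\begin{cor}\label{cor:qint}
For all $n\ge1$ and $s\ge0$, the polynomial $[n]$ is an off-diagonal graded adjustment number of some $H_d$, and $q^s[n]$ is a graded decomposition number of some $H_d$.
\end{cor}

\begin{proof}
Choose $w=p^a-1$ so large that $m=w+1-n$ is at least $p$ and at least $s$. Then $k=n-1$, $[p-m]=0$ and $\ch T(w)=[w+1]$. So $a_{\lda_k\mu_k}=[n]$. As $J$ runs over the $n$-element subsets of $\{0,\dots,w\}$, the number $\inv J$ takes every value from $0$ to $nm$. Apply Theorem~\ref{thm:main}(ii) with $\inv J=s$.
\end{proof}

\begin{cor}\label{cor:range}
Integers $l$ and $h$ are the lowest and highest degrees of a non-zero graded decomposition number of some $H_d$ if and only if $l\equiv h\pmod2$ and $|l|\le h$. The same statement holds if all the algebras $H_d^\Lda$ are allowed.
\end{cor}

\begin{proof}
The conditions are necessary for every $\Lda$, by Theorem~\ref{thm:nec}. If they hold, apply Corollary~\ref{cor:qint} with $s=(h+l)/2$ and $n=1+(h-l)/2$.
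\end{proof}

\begin{cor}\label{cor:gap}
For $1\le j\le p$, the polynomial $q^j+q^{-j}$ is a graded adjustment number of some $H_d$. Hence every symmetric polynomial in $\mN[q^2,q^{-2}]\cup q\mN[q^2,q^{-2}]$ of degree at most $p$ is a sum of graded adjustment numbers.
\end{cor}

\begin{proof}
Take $m=1$ and write $\ch T(w)/[p]=\sum_rb_rq^r$. For $r\ge1$ we have
\begin{align*}
[p](q^r+q^{-r})&=[p+r]+[p-r]-[r-p],\\
[p-1](q^r+q^{-r})&=[p+r-1]+[p-r-1]-[r-p+1].
\end{align*}
So the term $q^r+q^{-r}$ contributes $[r-p+1]-[r-p-1]$ to the formula in Theorem~\ref{thm:main}(i). The constant term contributes $0$. Thus
\begin{equation}\label{eq:tail}
a_{\lda_{w-1}\mu_{w-1}}=b_p+\sum_{r>p}b_r\,(q^{r-p}+q^{p-r}).
\end{equation}
Let $w=2p+j-1$. By~\eqref{eq:donkin}, $\ch T(w)/[p]$ is $(q^j+q^{-j})(q^p+q^{-p})$ if $j<p$, and is $q^{2p}+q^{-2p}$ plus a constant if $j=p$. In both cases~\eqref{eq:tail} equals $q^j+q^{-j}$. The second assertion follows, since $1$ is also an adjustment number.
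\end{proof}

\begin{remark}
Let $e=p=2$, $w=3$ and $m=2$. Then $\theta=(4,3,2,1)$ and $\lda_1=(3,2^2,1)$, and Theorem~\ref{thm:main} gives $d_{\lda_1\mu_1}=a_{\lda_1\mu_1}=q+q^{-1}$. This is the first example of~\cite{Ev1}, where $\mu_1=(1^8)$; its exact value is credited there to Lyle and Mathas.
\end{remark}

\begin{remark}
The partition $\lda_{w-1}$ has weight $w$. By~\eqref{eq:tail}, for every $w\ge2p$ some block of weight $w$ has a graded adjustment number of degree $w+1-2p$. Also, $\qdim\End(P(\nu))=\sum_\lda d_{\lda\nu}^2$ by (F2). So Corollary~\ref{cor:qint} yields indecomposable projective modules with endomorphisms of arbitrarily negative degree. In particular, for every $p$ there are blocks of $\mF\fS_d$ that, with the Brundan--Kleshchev grading, are not graded Morita equivalent to any nonnegatively graded algebra.
\end{remark}

\begin{remark}\label{rem:open}
A complete answer would be an analogue of Polo's theorem~\cite{Po} on Kazhdan--Lusztig polynomials. It would say that, for given $e$ and $p$, every symmetric polynomial in $\mN[q^2,q^{-2}]\cup q\mN[q^2,q^{-2}]$ is a graded adjustment number, and that every polynomial in this set satisfying Theorem~\ref{thm:nec}(ii) is a graded decomposition number. We have neither proved nor disproved this. Corollary~\ref{cor:range} establishes it at the level of lowest and highest degrees. Corollary~\ref{cor:gap} establishes the first assertion up to taking sums, in degrees at most $p$. We do not know whether a sum of two adjustment numbers of the same parity is always an adjustment number, or whether $q^j+q^{-j}$ is one for every $j>p$.
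\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
C.\ Bowman and L.\ Speyer,
An analogue of row removal for diagrammatic Cherednik algebras.
\emph{Math.\ Z.} \textbf{293} (2019), 935--955.

\bibitem{BK1}
J.\ Brundan and A.\ Kleshchev,
Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras.
\emph{Invent.\ Math.} \textbf{178} (2009), 451--484.

\bibitem{BK2}
J.\ Brundan and A.\ Kleshchev,
Graded decomposition numbers for cyclotomic Hecke algebras.
\emph{Adv.\ Math.} \textbf{222} (2009), 1883--1942.

\bibitem{BKW}
J.\ Brundan, A.\ Kleshchev, and W.\ Wang,
Graded Specht modules.
\emph{J.\ Reine Angew.\ Math.} \textbf{655} (2011), 61--87.

\bibitem{CK}
J.\ Chuang and R.\ Kessar,
Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture.
\emph{Bull.\ London Math.\ Soc.} \textbf{34} (2002), 174--184.

\bibitem{CR}
J.\ Chuang and R.\ Rouquier,
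Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification.
\emph{Ann.\ of Math.} \textbf{167} (2008), 245--298.

\bibitem{Do}
S.\ Donkin,
On tilting modules for algebraic groups.
\emph{Math.\ Z.} \textbf{212} (1993), 39--60.

\bibitem{Ev1}
A.\ Evseev,
On graded decomposition numbers for cyclotomic Hecke algebras in quantum characteristic $2$.
arXiv:1309.6917.

\bibitem{Ev2}
A.\ Evseev,
RoCK blocks, wreath products and KLR algebras.
\emph{Math.\ Ann.} \textbf{369} (2017), 1383--1433; arXiv:1511.08004.

\bibitem{HM1}
J.\ Hu and A.\ Mathas,
Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$.
\emph{Adv.\ Math.} \textbf{225} (2010), 598--642.

\bibitem{HM2}
J.\ Hu and A.\ Mathas,
Graded induction for Specht modules.
\emph{Int.\ Math.\ Res.\ Not.} (2012), 1230--1263.

\bibitem{KP}
M.\ Kashiwara and E.\ Park,
Affinizations and R-matrices for quiver Hecke algebras.
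arXiv:1505.03241.

\bibitem{Kl}
A.\ Kleshchev,
\emph{Linear and projective representations of symmetric groups}.
Cambridge University Press, Cambridge, 2005.

\bibitem{LW}
G.\ Lusztig and G.\ Williamson,
Billiards and tilting characters for $\mathrm{SL}_3$.
\emph{SIGMA} \textbf{14} (2018), 015.

\bibitem{Ma}
A.\ Mathas,
Cyclotomic quiver Hecke algebras of type $A$.
arXiv:1310.2142v1.

\bibitem{Mc}
P.J.\ McNamara,
Non-perverse parity sheaves on the flag variety.
arXiv:1812.00178.

\bibitem{Po}
P.\ Polo,
Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups.
\emph{Represent.\ Theory} \textbf{3} (1999), 90--104.

\bibitem{Tan}
K.M.\ Tan,
Parities of $v$-decomposition numbers and an application to symmetric group algebras.
arXiv:math/0606460.

\end{thebibliography}

\end{document}
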